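\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\ssf}{\mathsf f}
\newcommand{\bG}{\mathbf G}
\newcommand{\bb}{\mathbf b}
\newcommand{\bF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
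\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bessel Identities for Complex Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Qi expressed the relative Bessel functions of unitary representations of $\PGL_2(\BC)$ through Bessel functions of $\SL_2(\BC)$. We prove such an identity for every complex semisimple symmetric space, with no assumption on the rank, on the involution or on unitarity. The Bessel function belongs to the group attached to the restricted root system. For principal series the constant is an explicit product of Tate gamma factors. The proof rests on a uniqueness theorem for tempered solutions of the quantum Toda lattice over $\BC$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Poisson and Schl\"afli gave two integrals for the same Bessel function:
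\[
J_\nu(z)=\frac{(z/2)^\nu}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_{-1}^1(1-x^2)^{\nu-\frac12}e^{izx}dx
=\frac{(z/2)^\nu}{2\pi i}\int_{-\infty}^{(0+)}y^{-\nu-1}e^{y-z^2/4y}dy .
\]
Their equality has a counterpart over $\BC$. Put $\psi(z)=e^{2\pi i(z+\bar z)}$ and $\|z\|=|z|^2$. Let $dz$ be twice the Lebesgue measure, and $d^\times z=dz/\|z\|$. For a character $\tau(z)=z^a\bar z^{a'}$ of $\BC^\times$, Tate's gamma factor $\gamma(1-\zeta,\tau^{-1},\psi)$ is the regularized integral
\begin{equation}\label{eq:G}
\bG(\zeta,\tau)=\int\tau(z)\|z\|^\zeta\psi(z)\,d^\times z
=i^{a-a'}(2\pi)^{1-2\zeta-a-a'}\frac{\Gamma(\zeta+a)}{\Gamma(1-\zeta-a')} .
\end{equation}
With both sides regularized, the counterpart reads
\[
2\,\bG(\tfrac12,\tau)\int_\BC\frac{\psi(-2zx)\,dx}{\tau(1-x^2)\,|1-x^2|}=\int_{\BC^\times}\tau(y)\,\psi(y+z^2/y)\,d^\times y .
\]
Up to elementary factors, the left side is a relative Bessel function on $\SO_2\backslash\SL_2$ and the right side is a Bessel function on $\SL_2$.

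The representation theoretic form of this equality is the theorem of Chai and Qi \cite{CQ}. For each infinite-dimensional irreducible unitary representation $\pi$ of $\PGL_2(\BC)$, with Waldspurger lift $\sigma$ on $\SL_2(\BC)$, they prove
\begin{equation}\label{eq:CQ}
i_{\pi}\begin{pmatrix}z/4&1\\1&0\end{pmatrix}
=\frac{2\epsilon(\pi,1/2)\,\psi(2/z)\,|z|}{L(\pi,1/2)}\;j_\sigma\begin{pmatrix}0&-z^{-1}\\z&0\end{pmatrix}.
\end{equation}
Their proof uses Qi's formula for the Fourier transform of a Bessel function \cite{Qi}. The $p$-adic and real cases are due to Baruch and Mao \cite{BM1,BM2}.

Comparisons of the same shape arise in higher rank. Examples are Jacquet's comparison for orthogonal periods on $\GL_n$ \cite{Jac2}, and that of Mao and Rallis for linear periods on $\GL_{2n}$ \cite{MR}. Related identities have been obtained in rank one \cite{Sak,GW}, and for unramified $p$-adic representations in the Friedberg--Jacquet comparison \cite{MW}. The purpose of this paper is to show that \eqref{eq:CQ} is the smallest case of an identity valid for all complex symmetric spaces.

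\subsection{Main theorem}

Precise definitions are in \S\S\ref{sec:not}--\ref{sec:dist}. Let $G$ be a connected complex semisimple group, $\theta$ any algebraic involution, and $H=G^\theta$. Let $S$ be a maximal $\theta$-split torus, with restricted roots $\Sigma$ and multiplicities $m_\alpha$. Let $P=LU$ be the corresponding minimal $\theta$-split parabolic subgroup, and $\psi_U$ a generic character of $U$. If $\theta$ is quasi-split, then $P$ is a Borel subgroup and $\psi_U$ is an ordinary Whittaker character.

The indivisible roots $\Sigma_0\subset\Sigma$ are the roots of a semisimple subgroup $G'\subset G$ with maximal torus $S$. Let $\dot w_0\in G'$ represent the longest Weyl element. Let $\delta$ and $\delta'$ be the modulus characters of $P$ and of the Borel subgroup of $G'$.

A character $\eta$ of $S$, not necessarily unitary, defines a principal series of $G'$ with Bessel function $j_\eta$. Its square extends to a character $\chi$ of $L$, which defines a principal series of $G$ with relative Bessel function $i_\chi$. Write $\eta_\beta=\eta\circ\beta^\vee$.

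\begin{thm}\label{thm:A}
For all $s\in S$ we have the following identity of meromorphic functions of $\eta$:
\[
i_\chi(s)=\kappa(\eta)\,\delta'(s)\,\delta(s)^{-1/2}\,j_\eta(\dot w_0s^2),
\]
where
\[
\kappa(\eta)=\prod_{\alpha\in\Sigma_0^+}\frac1{\bG(\frac12m_\alpha,\eta_\alpha)}
\prod_{\alpha,\,2\alpha\in\Sigma^+}\frac{\bG(\frac14m_\alpha,\eta_{2\alpha})}{\bG(\frac14m_\alpha+\frac12m_{2\alpha},\eta_{2\alpha})}.
\]
\end{thm}

The second theorem covers all irreducible representations for which a relative Bessel function can be formed, including those at singular parameters.

\begin{thm}\label{thm:B}
Let $\pi$ be an irreducible Casselman--Wallach representation of $G$ with a nonzero $(U,\psi_U)$-functional $\Lambda$. Let $p\ne0$ be an $H$-fixed eigenvector in $\pi^{-\infty}$ \textup(Definition \ref{def:eigen}\textup), and let $i$ be the relative Bessel function of $(p,\Lambda)$. Then there are an irreducible principal series $\sigma$ of $G'$, unique up to isomorphism, and a constant $c\neq0$, such that
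\[
i(s)=c\,\delta'(s)\,\delta(s)^{-1/2}\,j_\sigma(\dot w_0s^2),\qquad s\in S.
\]
\end{thm}

An eigenvector exists as soon as $\pi^{-\infty}$ has a nonzero $H$-fixed vector. Since $p$ and $\Lambda$ may be rescaled, $c$ has no preferred value in Theorem \ref{thm:B}.

For a Chevalley involution, for instance $\SO_n\subset\SL_n$, we have $G'=G$, and Theorem \ref{thm:A} becomes
\[
\prod_{\alpha>0}\bG(\tfrac12,\eta_\alpha)\cdot i_{\eta^2}(s)=\delta(s)^{1/2}j_\eta(\dot w_0s^2).
\]
For $n=2$ this gives \eqref{eq:CQ}, with the same constant and without unitarity (Corollary \ref{cor:CQ}). For $\mathrm S(\GL_n\times\GL_n)\subset\SL_{2n}$ we have $G'=\Sp_{2n}$. For $\Sp_{2n}\subset\SL_{2n}$, where $\theta$ is not quasi-split, we have $G'=\SL_n$.

\subsection{Remarks}

No Fourier transform of a Bessel function is computed here. Both sides of the identity satisfy the same holomorphic and antiholomorphic Toda equations (\S\ref{sec:toda}). These have at most one tempered solution, up to scalars, with a given central character (\S\ref{sec:unique}). It then suffices to compare leading coefficients (\S\ref{sec:lead}).

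The appearance of the Toda lattice is Kostant's discovery \cite{Kos1,Kos2}, and $G'$ comes from Kostant and Rallis \cite{KR}. The closest analogue of our comparison that we know is Wallach's \cite[\S8]{Wal2}, between spherical Jacquet integrals of a real group and of a split subgroup. Treating a distribution as a pairing of a holomorphic and an antiholomorphic system is an idea of Kashiwara \cite{Kas}. The bi-Whittaker $D$-modules on a group are studied in \cite{Li}. The argument of \S\ref{sec:supp} adapts that of Shalika \cite{Sha}.

Like \eqref{eq:CQ}, our theorems are identities of functions on the open orbits. We do not treat local integrability across the boundary, or the transfer of test functions, which \cite{CQ} also discusses for $\GL_2$.

\section{Notations and preliminaries}\label{sec:not}

\subsection{Basic notations}

Write $\fg=\fh\oplus\fq$ for the eigenspaces of $\theta$, and $\langle\,,\rangle$ for the Killing form. The torus $S$ is maximal among tori on which $\theta$ acts by inversion. Put $r=\dim S$ and $L=Z_G(S)$. We recall some facts from \cite{KR,Ric}. We have $L=(L\cap H)S$. The roots $\Sigma$ of $S$ in $\fg$ form a root system, perhaps non-reduced, whose coroots are cocharacters of $S$. The $H$-conjugates of elements of $\fs$ with centralizer $L$ are dense in $\fq$.

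Put $m_\beta=\dim\fg_\beta$, which is $0$ if $\beta\neq 0$ is not a root. Fix positive roots $\Sigma^+$, with simple roots $\Delta$, Weyl group $W$ and $\rho=\frac12\sum_{\beta>0}m_\beta\beta$. They define $P=LU$ and $\bar P=\theta(P)=L\bar U$. The group $P$ has finitely many orbits on $X=H\backslash G$, and the open one comes from $HP=HSU$. The product map $H\times S\times U\to HP$ is a covering with group $S\cap H=\{s:s^2=1\}$.

For $Y\in\fg_\alpha$, the bracket $[Y,\theta Y]$ is $\langle Y,\theta Y\rangle$ times the vector in $\fs$ dual to $\alpha$. So for $\alpha\in\Delta$ we may choose $e_\alpha\in\fg_\alpha$ such that $f_\alpha=\theta e_\alpha$ satisfies $[e_\alpha,f_\alpha]=\alpha^\vee$. By Serre's theorem these elements generate a $\theta$-stable semisimple algebra $\fg'$ with Cartan subalgebra $\fs$ and root system $\Sigma_0$. Let $G'$ be the corresponding connected subgroup. Let $B'=SN'$ and $\bar B'=S\bar N'$ be its standard Borel subgroups, and $Z'=S\cap Z(G)$ its center.

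Let $\dot w_0$ be the product of the elements $\dot s_\alpha=\exp(e_\alpha)\exp(-f_\alpha)\exp(e_\alpha)$ along a reduced word for $w_0$. Then $\Ad(\dot w_0)f_\alpha=-e_{-w_0\alpha}$. Put
\[
\ssf=\sum_{\alpha\in\Delta}\langle\alpha,\alpha\rangle f_\alpha,\qquad
\psi_U(\exp Y)=\psi(\langle Y,\ssf\rangle),\qquad
\psi'(\exp Y')=\psi(\tfrac12\langle Y',\ssf\rangle),
\]
for $Y\in\fu$ and $Y'\in\fn'$. Note that $\langle e_\alpha,\ssf\rangle=2$. If $\ssf$ is replaced by any sum of vectors $Y_\alpha\in\fg_{-\alpha}$, $\alpha\in\Delta$, with $\langle Y_\alpha,\theta Y_\alpha\rangle\ne0$, we get an $S$-conjugate of a character of this form. So this normalization loses nothing.

Complete $\ssf$ to an $\mathfrak{sl}_2$-triple $(\se,\sh,\ssf)$ in $\fg'$, where $\sh$ is the sum of the positive coroots of $G'$. The eigenvalues of $\sh$ on $\fg$ are even, and $\fp$ is the sum of the non-negative eigenspaces. The slice theorem \cite{Kos1,GG} says that the adjoint action gives an isomorphism
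\begin{equation}\label{eq:slice}
U\times(\ssf+\fg^{\se})\xrightarrow{\ \sim\ }\ssf+\fp .
\end{equation}
The same holds for $G'$, where moreover the basic invariant polynomials are coordinates on $\ssf+\fg'^{\se}$.

\subsection{Characters and measures}

We write $\eta(t)=t^\lambda\bar t^{\lambda'}$, where $\lambda,\lambda'\in\fs^*$ and $\nu=\lambda-\lambda'\in X^*(S)$. Meromorphy in $\eta$ refers to $\lambda$, with $\nu$ fixed. \emph{Generic} means outside a countable union of hyperplanes. For $l\in L$ put $\chi(l)=\eta(l\theta(l)^{-1})$.

For $\beta\in\Sigma^+$ put $a_\beta=\frac14m_{\beta/2}$ and $b_\beta=a_\beta+\frac12m_\beta$. For $x\in\fs^*$ define
\[
\bb(x)=\prod_{\beta\in\Sigma^+}\frac{\Gamma(x(\beta^\vee)+a_\beta)}{\Gamma(x(\beta^\vee)+b_\beta)},\qquad
\bb^*(x)=\prod_{\beta\in\Sigma^+}\frac{\Gamma(x(\beta^\vee)+1-b_\beta)}{\Gamma(x(\beta^\vee)+1-a_\beta)} .
\]
One has $\frac12\rho(\beta^\vee)\ge b_\beta>a_\beta$. By the beta integral, $\bb(\mu+\frac\rho2)$ and $\bb^*(\mu+\frac\rho2)$ are therefore holomorphic and bounded for $\mathrm{Re}\,\mu$ dominant, and positive at $\mu=0$.

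Fix a $\theta$-stable compact real form $K$ of $G$ whose conjugation preserves $S$. Give $K$ volume one, and put $v_0(kl\bar u)=\delta(l)$. We normalize the Haar measure on $U$ by
\begin{equation}\label{eq:measure}
\int_Uv_0(u)\,du=(2\pi)^{\dim U}\,\bb(\rho/2)\,\bb^*(\rho/2).
\end{equation}
On $N'$ we use the product of the measures $dz$ in the coordinates of a Chevalley basis containing the $e_\alpha$.

\subsection{Principal series}\label{sec:ps}

Let $V_\chi$ be the space of smooth functions on $G$ with $v(gl\bar u)=\chi\delta^{1/2}(l)v(g)$, on which $G$ acts by left translation. Let $V_\chi^{-\infty}$ be the space of generalized functions with the same property. Define $V'_\eta$ likewise from $G'$, $\bar B'$ and $\eta\delta'^{1/2}$. Put
\[
p_\chi(hl\bar u)=\chi\delta^{1/2}(l),\qquad \ell_\eta(nt\bar n)=\psi'(n)\,\eta\delta'^{1/2}(t),
\]
and extend both by zero. If $\mathrm{Re}\,\lambda$ is sufficiently antidominant, these functions are as differentiable as we wish. We use the following known results.

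\begin{enumerate}
\item The vector $p_\chi\in V_\chi^{-\infty}$ continues meromorphically in $\eta$. For generic $\eta$ it spans the $H$-fixed vectors \cite[\S5]{Ban2}.
\item The Jacquet integral $\Lambda_\chi(v)=\int_Uv(u)\psi_U(u)^{-1}du$ converges for $\mathrm{Re}\,\lambda$ sufficiently dominant, and continues to an entire family of continuous functionals \cite{Wal1}. That paper applies because $P$ is the parabolic subgroup of an even nilpotent element, and so is ``very nice''.
\item The same holds for the Jacquet integral $\Lambda'_\eta$ on $V'_\eta$, formed with $(N',\psi')$, and for $\ell_\eta$, which is the kernel of a Jacquet integral on $V'_{\eta^{-1}}$. Both are nonzero and span the corresponding spaces of Whittaker functionals \cite{Jac1,Wal1}.
\item $V'_\eta$ is reducible if and only if $\lambda(\alpha^\vee)$ and $\lambda'(\alpha^\vee)$ are both positive integers for some $\alpha\in\Sigma_0$ \cite{Duf}.
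\end{enumerate}

\section{Bessel and relative Bessel distributions}\label{sec:dist}

Let $\pi$ be a Casselman--Wallach representation of $G$, and $p$ an $H$-fixed vector in its space $\pi^{-\infty}$ of distribution vectors. A \emph{$(U,\psi_U)$-functional} is a continuous linear form $\Lambda$ on $\pi$ with $\Lambda\circ\pi(u^{-1})=\psi_U(u)\Lambda$. The relative Bessel distribution is
\[
I(\varphi)=\Lambda(v_\varphi),\qquad v_\varphi=\int_G\varphi(g)\pi(g^{-1})p\,dg,\qquad\varphi\in C_c^\infty(G).
\]
Since $\pi$ has moderate growth, $I$ is tempered, that is, continuous on the Schwartz space. We view it as a generalized function, which does not depend on $dg$. It satisfies $I(hgu)=\psi_U(u)I(g)$. Its restriction $i$ to $HSU$ is the \emph{relative Bessel function}. This is determined by the tempered generalized function $\Phi$ on $S$ given by
\begin{equation}\label{eq:Phi}
\Phi(s^2)=\delta(s)^{1/2}\,i(s).
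\end{equation}
For $(V_\chi,p_\chi,\Lambda_\chi)$ we write $I_\chi$, $i_\chi$, $\Phi_\chi$.

The same construction with $(V'_\eta,\ell_\eta,\Lambda'_\eta)$ gives the Bessel distribution $J_\eta$ on $G'$. Its restriction $j_\eta$ to the big cell has the form
\begin{equation}\label{eq:Phiprime}
j_\eta(n\dot w_0tn')=\psi'(n)\psi'(n')\,\delta'(t)^{-1/2}\,\Phi'_\eta(t).
\end{equation}
If $\sigma=V'_\eta$ is irreducible, we also write $j_\sigma$. Theorem \ref{thm:A} asserts that $\Phi_\chi=\kappa(\eta)\Phi'_\eta$.

The finite group $Z^\sharp=\{z\in S:z^2\in Z'\}$ normalizes $H$, so it acts on the $H$-fixed vectors. So does $\cU(\fg)^H$, in two ways: by holomorphic and by antiholomorphic derivatives.

\begin{defn}\label{def:eigen}
An $H$-fixed vector is an \emph{eigenvector} if it is one for all these operators.
\end{defn}

The action of $\cU(\fg)^H$ factors through Harish-Chandra's surjection $\gamma:\cU(\fg)^H\to\BC[\fs^*]^W$ \cite[Ch.~II]{Hel1}, which is invariant under $Z^\sharp$. Hence all these operators commute. The $H$-fixed vectors form a finite-dimensional space \cite{Ban1}, so an eigenvector exists if this space is nonzero. The condition is automatic under multiplicity one. For recent work on that property, which we do not use, see \cite{LXY,Ge}.

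\section{Bessel functions and the Toda lattice}\label{sec:toda}

For $\alpha\in\Delta$ put $q_\alpha(t)=\alpha(t)^{-1}$. Let $\cA$ be the algebra of operators on $S$ generated by the $q_\alpha$ and the holomorphic invariant vector fields. Its elements are sums $\sum q^\beta D_\beta$ with $D_\beta\in\BC[\fs^*]$, and we call $D_0$ the constant term. Replacing the $q_\alpha$ and the vector fields by their conjugates defines a $\BC$-linear map $D\mapsto\bar D$. Let $\Omega_\fs$ be the holomorphic Laplacian of $\fs$, and put
\[
\cH=\Omega_\fs+4\pi^2\sum_{\alpha\in\Delta}\langle\alpha,\alpha\rangle q_\alpha .
\]

\begin{lem}\label{lem:comm}
An element of $\cA$ that commutes with $\cH$ is determined by its constant term. This remains true after adjoining the $q_\alpha^{1/2}$.
\end{lem}

\begin{proof}
Suppose that $D\ne0$ and $D_0=0$. Take $\beta$ minimal with $D_\beta\neq0$. The $q^\beta$-component of $[\cH,D]$ is $[\Omega_\fs,q^\beta]D_\beta$, which is nonzero.
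\end{proof}

We let $Y_1\cdots Y_k\in\cU(\fg)$ act on a function $F$ by the holomorphic derivative $\partial_{z_1}\cdots\partial_{z_k}F(e^{z_1Y_1}\cdots e^{z_kY_k}g)|_{z=0}$. Take dual bases of weight vectors $E_j\in\fu$ and $F_j\in\bar\fu$, and let $H_\rho\in\fs$ be dual to $\rho$. The Casimir element is
\begin{equation}\label{eq:casimir}
\Omega=\Omega_{\mathfrak l}+2H_\rho+2\sum F_jE_j,\qquad\text{and}\qquad\sum\langle E_j,\ssf\rangle F_j=\ssf .
\end{equation}

First let $F$ be a function on the big cell of $G'$ of the form \eqref{eq:Phiprime}, with $\Phi'$ arbitrary. Apply a monomial in $\cU(\bar\fn')\cU(\fs)\cU(\fn')$ to $g\mapsto F(\dot w_0g)$ at a point of $S$. It acts through the substitution
\begin{equation}\label{eq:subst}
f_\alpha\mapsto-2\pi i,\qquad e_\alpha\mapsto2\pi i\,q_\alpha,\qquad\text{other root vectors}\mapsto0 .
\end{equation}
Hence the central element with Harish-Chandra image $Q\in\BC[\fs^*]^W$ acts on $\Phi'$ by an operator $D_Q\in\cA$ with constant term $Q$. These operators commute. By the analogue of \eqref{eq:casimir} for $\fg'$, the Casimir element gives $\cH$ plus a constant. The antiholomorphic center acts by the $\bar D_Q$.

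Fix homogeneous generators $Q_1,\dots,Q_r$ of $\BC[\fs^*]^W$, and put $D_k=D_{Q_k}$. For $\lambda,\lambda'\in\fs^*$ and a character $\omega$ of $Z'$, let $\cT(\lambda,\lambda',\omega)$ be the space of tempered generalized functions on $S$ such that
\[
D_k\Phi=Q_k(\lambda)\Phi,\qquad\bar D_k\Phi=Q_k(\lambda')\Phi,\qquad\Phi(zt)=\omega(z)\Phi(t)\quad(z\in Z').
\]

\begin{prop}\label{prop:toda}
If $p$ is an eigenvector, the function \eqref{eq:Phi} lies in some $\cT(\lambda,\lambda',\omega)$. Both $\Phi_\chi$ and $\Phi'_\eta$ lie in $\cT(\lambda,\lambda',\eta|_{Z'})$, where $(\lambda,\lambda')$ is the parameter of $\eta$.
\end{prop}

\begin{proof}
For $\Phi'_\eta$ this expresses the infinitesimal and central characters of $V'_\eta$.

Now consider arbitrary functions on $HSU$ that are left $H$-invariant and right $\psi_U$-equivariant. They are preserved by every $y\in\cU(\fg)^H$. We have $\cU(\fg)=\fh\,\cU(\fg)\oplus\cU(\fs)\cU(\fu)$, and the first summand acts by zero. At $s\in S$, a vector $E\in\fg_\beta\subset\fu$ in the second summand is replaced by $2\pi i\langle E,\ssf\rangle\beta(s)^{-1}$. So in the variable $t=s^2$, the element $y$ acts on $\Phi$ by an element of $\cA[q^{1/2}]$ with constant term $x\mapsto\gamma(y)(2x)$.

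Modulo $\fh\,\cU(\fg)$, formula \eqref{eq:casimir} gives $\Omega\equiv\Omega_\fs+2H_\rho-2\sum\theta(F_j)E_j$. The last sum contributes
\[
-2(2\pi i)^2\sum_{\alpha\in\Delta}\langle\alpha,\alpha\rangle\langle e_\alpha,\ssf\rangle\,\alpha(s)^{-2}=16\pi^2\sum_{\alpha\in\Delta}\langle\alpha,\alpha\rangle q_\alpha(t).
\]
Thus $\Omega$ acts on $\Phi$ as $4\cH-\langle\rho,\rho\rangle$. Since $y$ commutes with $\Omega$, Lemma \ref{lem:comm} shows that $y$ acts as $D_Q$ with $Q(x)=\gamma(y)(2x)$. Every $Q$ arises in this way. The antiholomorphic calculation is the same. Finally, left translation of $i$ by $z\in Z^\sharp$ translates $\Phi$ by $z^2$, and these squares exhaust $Z'$. This proves the first assertion.

For $\mathrm{Re}\,\lambda$ sufficiently antidominant, evaluation at $1$ shows that $y$ acts on $p_\chi$ by $\gamma(y)(2\lambda)$, and antiholomorphically by $\gamma(y)(2\lambda')$. Also $p_\chi(zg)=\eta(z^2)p_\chi(g)$ for $z\in Z^\sharp$. These relations persist under continuation.
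\end{proof}

\section{Tempered solutions of the Toda lattice}\label{sec:unique}

\begin{thm}\label{thm:unique}
For all $\lambda,\lambda',\omega$, the space $\cT(\lambda,\lambda',\omega)$ consists of real analytic functions and has dimension at most one. If it is nonzero, then for some $w,w'\in W$ the pair $(w\lambda,w'\lambda')$ is the parameter of a character of $S$ that restricts to $\omega$ on $Z'$.
\end{thm}

Filter $\cA$ by giving degree $1$ to the vector fields and degree $2$ to the $q_\alpha$. Then $\mathrm{gr}\,\cA=\BC[\fs^*][q]$. Identify $\fs^*$ with $\fs$, and extend $Q_k$ to an invariant polynomial on $\fg'$. A monomial of weight zero that survives \eqref{eq:subst} contains equally many $e_\alpha$ and $f_\alpha$, so it keeps its degree. Therefore the symbol of $D_k$ is
\[
(x,q)\longmapsto Q_k\Big(\ssf+x+\sum c_\alpha q_\alpha e_\alpha\Big)
\]
for certain constants $c_\alpha\ne0$. Let $R$ be the quotient of $\mathrm{gr}\,\cA$ by these $r$ symbols. Let $\varepsilon_1=1,\varepsilon_2,\dots,\varepsilon_d$ be homogeneous polynomials forming a basis of $\BC[\fs^*]/(Q_1,\dots,Q_r)$. The following lemma is Kostant's \cite{Kos2,Kos3}; we recall the proof.

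\begin{lem}\label{lem:domain}
The ring $R$ is free over $\BC[q]$ on the $\varepsilon_i$, and it is an integral domain.
\end{lem}

\begin{proof}
The $q_\alpha$ and the symbols form a homogeneous system of parameters of a polynomial ring. This gives freeness. So $R$ embeds in $R[q^{-1}]$, whose spectrum is the zero scheme of the $Q_k$ in $(\ssf+\fb')\cap(\Ad(S)\se+\bar\fb')$.

We may take $G'$ adjoint. By the slice theorem, the zero schemes in $\ssf+\fb'$ and in $\Ad(S)\se+\bar\fb'$ are the free orbits $\Ad(N')\ssf$ and $\Ad(\bar B')\se$. Their intersection is isomorphic to $\{g\in\bar B'N':\Ad(g)\ssf=\se\}$. This is open in a coset of the centralizer of $\ssf$, which is smooth and connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\Phi\in\cT(\lambda,\lambda',\omega)$ be nonzero, and form the $d\times d$ matrix $\bF=(\varepsilon_i\bar\varepsilon_j\Phi)$.

\emph{Step 1: a first order system.} By induction on the degree,
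\[
\cA=\sum_i\BC[q]\varepsilon_i+\sum_k\cA\,(D_k-Q_k(\lambda)),
\]
and likewise for $\lambda'$. Let $\partial_1,\dots,\partial_r$ be the basis of $\fs$ dual to $\Delta$. We obtain
\begin{equation}\label{eq:system}
\partial_j\bF=A_j(q)\,\bF,\qquad\bar\partial_j\bF=\bF\,A'_j(\bar q),
\end{equation}
with polynomial matrices that do not depend on $\Phi$. This system is elliptic, so $\bF$ is real analytic.

Moreover, $\bF$ has polynomial growth in the $|q_\alpha|^{\pm1}$. Indeed, by Gronwall's inequality, $\bF$ differs from $\bF(t)$ by at most $\frac12|\bF(t)|$ on a ball around $t$ whose inverse radius has polynomial growth. It suffices to test the tempered $\bF$ against a non-negative bump function of mass one in this ball.

\emph{Step 2: the $\varepsilon_i\Phi$ are linearly independent over $\BC[q]$.} A relation would make $\mathrm{gr}(\cA\Phi)$ a proper quotient of the $r$-dimensional domain $R$. The $n$-th filtered piece of $\cA\Phi$ would then have dimension $O(n^{r-1})$. But $\cA\Phi$ contains $\BC[q]\Phi\simeq\BC[q]$, so this dimension is $\gg n^r$.

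It follows that the $A_j$ define a flat connection. By symmetry so do the $A'_j$. On the universal cover $\fs$ of $S$ we can thus write
\[
\bF=\Psi\,C\,\Psi',
\]
where $\Psi$ and $\Psi'$ are invertible holomorphic and antiholomorphic fundamental matrices, and $C$ is constant. In particular $\bF$ has constant rank $k\ge1$.

\emph{Step 3: $k=d$.} We have $\wedge^k\bF=\xi\xi'$, with a holomorphic column $\xi$ and an antiholomorphic row $\xi'$, both nowhere zero. Let $\Pi=\sum2\pi i\BZ\,\partial_j$, so that $q$ identifies $\fs/\Pi=S/Z'$ with $(\BC^\times)^r$.

Translation by $x\in\Pi$ multiplies $\bF$ by $\omega(\exp x)$. So it multiplies $\xi$ by a holomorphic function and $\xi'$ by an antiholomorphic one. The product of these functions is constant, hence both are constant. Therefore
\[
\xi=q^a\xi_0,\qquad\overline{\xi'}=q^{a'}\xi'_0,
\]
with $a,a'\in\BC^r$, and with $\xi_0,\xi'_0$ holomorphic on $(\BC^\times)^r$.

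The function $|q^{a+a'}|$ is single-valued, because $|\wedge^k\bF|$ is. So it is a product of real powers of the $|q_\alpha|$. By Step 1, the product of any entry of $\xi_0$ with any entry of $\xi'_0$ has polynomial growth. It is holomorphic, hence a Laurent polynomial in $q$. Thus the Pl\"ucker coordinates of the column space of $\bF$ have rational ratios. If $k<d$, a nonzero row of polynomials in $q$ annihilates $\bF$. Applied to the first column, this contradicts Step 2.

\emph{Step 4: uniqueness.} Given two nonzero solutions, choose $c\in\BC$ such that $\bF_1-c\bF_2$ is singular at one point. By Step 3, $\Phi_1-c\Phi_2=0$.

\emph{Step 5: monodromy.} For $x=\sum x_j\partial_j\in\Pi$, write $\Psi(\cdot+x)=\Psi M_x$ and $\Psi'(\cdot+x)=M'_x\Psi'$. Then $M_xCM'_x=\omega(\exp x)C$, and $C$ is invertible.

The matrix $M_x$ is conjugate to the holonomy along the loop in direction $x$ through any point $t$. This holonomy tends to $\exp\sum x_jA_j(0)$ as all $q_\alpha(t)\to0$. The $A_j(0)$ represent multiplication by $\partial_j$ on $\BC[\fs^*]/(Q_k-Q_k(\lambda))_k$. Comparing traces, we see that the composition factors of $x\mapsto M_x$ are of the form $e^{w\lambda(x)}$. Likewise those of $M'_x$ are of the form $e^{-w'\lambda'(x)}$. Hence, for some $w$ and $w'$,
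\[
e^{(w\lambda-w'\lambda')(x)}=\omega(\exp x)\qquad(x\in\Pi).
\]
Since $\Pi$ contains $2\pi iX_*(S)$, this is the last assertion.
\end{proof}

\section{Leading coefficients}\label{sec:lead}

Let $Tv(g)=\int_Uv(gu)\,du$ be the standard intertwining operator. It maps $V_\chi$ to the space of functions with $v(glu)=\chi\delta^{-1/2}(l)v(g)$. It continues meromorphically and extends to generalized vectors \cite{KS,Ban2}. Let $p^+_\chi$ be the continuation of $hlu\mapsto\chi\delta^{-1/2}(l)$. By \S\ref{sec:ps}(1), applied with $P$ and $\bar P$ exchanged,
\[
Tp_\chi=c(\eta)\,p_\chi^+
\]
for a meromorphic function $c(\eta)$. Define $T'$ on $V'_\eta$ in the same way. By equivariance,
\[
T'\ell_\eta(n\dot w_0tn')=c'(\eta)\,\psi'(n)\,\eta\delta'^{-1/2}(t)
\]
for a meromorphic function $c'(\eta)$.

\begin{lem}\label{lem:limit}
Let $\eta$ be generic, with $\mathrm{Re}\,\lambda$ sufficiently dominant. Let $s\in S$ vary so that all $|\alpha(s)|\to\infty$, $\alpha\in\Delta$. Then, as generalized functions of $t$,
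\[
\eta(s)^{-1}\Phi_\chi(ts)\to c(\eta)\eta(t),\qquad\eta(s)^{-1}\Phi'_\eta(ts)\to c'(\eta)\eta(t).
\]
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(HP)$. The vector $v_\varphi$ is smooth, hence integrable over $U$, and
\[
\int\varphi(g)\,i_\chi(gs)\,dg=\Lambda_\chi(v_\varphi(s\,\cdot))=\chi\delta^{-1/2}(s)\int_Uv_\varphi(u)\,\psi_U(s^{-1}us)^{-1}du .
\]
By dominated convergence, the last integral tends to $Tv_\varphi(1)=c(\eta)\int\varphi\,p_\chi^+$. On the left we have $i_\chi(htus)=\psi_U(s^{-1}us)\,i_\chi(ts)$. Taking product functions in the coordinates $(h,t,u)$, we find
\[
\chi^{-1}\delta^{1/2}(s)\,i_\chi(ts)\to c(\eta)\,\chi\delta^{-1/2}(t).
\]
This is the first limit, written in the variables $s^2$ and $t^2$. The second is proved in the same way, in the coordinates $n\dot w_0tn'$.
\end{proof}

\begin{lem}\label{lem:cprime}
We have $c'(\eta)=\prod_{\alpha\in\Sigma_0^+}\bG(0,\eta_\alpha)$.
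\end{lem}

\begin{proof}
This is Jacquet's functional equation \cite{Jac1}; we check the normalization. The operator $v\mapsto T'v(\cdot\,\dot w_0)$ is the composite, along a reduced word, of the operators
\[
v\longmapsto\int v(\cdot\,\dot s_\alpha\exp(xe_\alpha))\,dx .
\]
Each of these takes $\ell_\eta$ to a multiple of $\ell_{s_\alpha\eta}$. In $\SL_2$ we have
\[
\dot s_\alpha\exp(xe_\alpha)\in\exp(-x^{-1}e_\alpha)\,\alpha^\vee(-x^{-1})\,\bar N' .
\]
So the multiple is the regularized integral $\int\psi(-x^{-1})\eta_\alpha(-x^{-1})\,d^\times x=\bG(0,\eta_\alpha)$. Along the word, each positive coroot occurs once.
\end{proof}

\begin{prop}\label{prop:c}
We have
\[
c(\eta)=(2\pi)^{\dim U}\,\bb(\lambda)\,\bb^*(-\lambda')=\prod_{\beta\in\Sigma^+}\frac{\bG(a_\beta,\eta_\beta)}{\bG(b_\beta,\eta_\beta)} .
\]
\end{prop}

\begin{proof}
The second equality follows from \eqref{eq:G}. We prove the first in three steps.

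\emph{Step 1: two integrals.} For dominant $\mu\in X^*(S)$, let $E_\mu$ be the irreducible holomorphic representation of $G$ whose lowest weight line transforms under $L$ by $l\mapsto\mu(l\theta(l)^{-1})^{-1}$. Give it a $K$-invariant inner product. Let $\xi_\mu$ be a unit lowest weight vector, and $\xi^H_\mu$ a unit $H$-fixed vector, which exists by the Cartan--Helgason theorem. The Gindikin--Karpelevich formula and the Vretare--Helgason dimension formula give
\begin{equation}\label{eq:helgason}
|(\xi_\mu,\xi^H_\mu)|^2=\frac{\bb(\mu+\frac\rho2)}{\bb(\frac\rho2)},\qquad
\frac1{\dim E_\mu}=\frac{\bb(\mu+\frac\rho2)\,\bb^*(\mu+\frac\rho2)}{\bb(\frac\rho2)\,\bb^*(\frac\rho2)} .
\end{equation}
See \cite[Ch.~III, \S9]{Hel2} and \cite{GiGo}, and \cite[Part~I]{HS} for these forms of the products. Put
\[
F_\mu(g)=\frac{(g\xi_\mu,\xi^H_\mu)}{(\xi_\mu,\xi^H_\mu)},\qquad v_\mu(g)=|g\xi_\mu|^{-2}v_0(g),
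\]
where $|\cdot|$ is the Hilbert norm. Then $F_\mu(hs\bar u)=s^{-2\mu}$. Both $|F_\mu|^2$ and $v_\mu/v_0$ are multiplicative in $\mu$, so we can define them for complex $\mu$. We claim that, for $\mathrm{Re}\,\mu$ dominant,
\begin{equation}\label{eq:two}
\int_K|F_\mu|^2dk=\frac{\bb^*(\mu+\frac\rho2)}{\bb^*(\frac\rho2)},\qquad
\int_Uv_\mu\,du=(2\pi)^{\dim U}\,\bb(\mu+\tfrac\rho2)\,\bb^*(\mu+\tfrac\rho2).
\end{equation}

For integral $\mu$, the first formula follows from Schur orthogonality and \eqref{eq:helgason}. For the second, note that $(u\xi_\mu,\xi_\mu)=1$. The usual change of variables from $K$ to $U$ gives
\[
\int_Uv_\mu\,du=\int_Uv_0\,du\cdot\int_K|(k\xi_\mu,\xi_\mu)|^2dk=\frac{1}{\dim E_\mu}\int_Uv_0\,du ,
\]
and we apply \eqref{eq:measure} and \eqref{eq:helgason}.

Now write $\mu=\sum z_j\mu_j$, where the $\mu_j\in X^*(S)$ are positive multiples of the fundamental weights. For $\mathrm{Re}\,z_j>0$, all the terms in \eqref{eq:two} are holomorphic and $O(C^{\sum\mathrm{Re}\,z_j})$. Carlson's theorem, applied to one variable at a time, proves the claim.

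\emph{Step 2: dominant $\nu$.} After restriction to $K$, the source and the target of $T$ are the same space of functions. The functions $\overline{(k\xi_\nu,\xi)}$, $\xi\in E_\nu$, form a $K$-type of multiplicity one in it. So $T$ acts on them by a scalar. The function
\[
v(g)=\overline{(g\xi_\nu,\xi_\nu)}\;v_{\lambda-\rho/2}(g)
\]
belongs to this $K$-type in $V_\chi$, and $v(1)=1$. By \eqref{eq:two}, the scalar is $Tv(1)=(2\pi)^{\dim U}\bb(\lambda)\bb^*(\lambda)$. Integration against $F_\nu$ over $K$ factors through the projection onto this $K$-type. Hence
\begin{equation}\label{eq:pair}
c(\eta)\int_Kp_\chi^+F_\nu\,dk=(2\pi)^{\dim U}\,\bb(\lambda)\,\bb^*(\lambda)\int_Kp_\chi F_\nu\,dk .
\end{equation}

Evaluation at $hs\bar u$ shows that $p_\chi F_\nu=|F_{-\lambda'-\rho/2}|^2$. The conjugation defined by $K$ preserves $H$, exchanges $U$ and $\bar U$, and sends $s^\mu$ to $\bar s^{-\mu}$. Thus, on $K$, the function $\overline{F_\mu}$ agrees with $hsu\mapsto s^{2\mu}$. It follows that $p^+_\chi F_\nu=|F_{\lambda-\rho/2}|^2$ on $K$.

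Each of the two integrals in \eqref{eq:pair} can now be evaluated by \eqref{eq:two} in its own domain of convergence, and then continued. The left one is $\bb^*(\lambda)/\bb^*(\frac\rho2)$ and the right one is $\bb^*(-\lambda')/\bb^*(\frac\rho2)$. This proves the proposition for dominant $\nu$.

Complex conjugation of functions commutes with $T$, so $c(\eta)$ is unchanged when $\lambda$ and $\lambda'$ are exchanged. By the reflection formula the same is true of \eqref{eq:G}. So the proposition also holds for antidominant $\nu$. In particular it holds for all $\nu$ if $r=1$.

\emph{Step 3: general $\nu$.} We use the standard reduction to rank one (cf.\ \cite{Ban2}). Along a minimal gallery from $\bar P$ to $P$, the operator $T$ factors into integrals over the groups $\exp(\fg_\alpha+\fg_{2\alpha})$, one for each $\alpha\in\Sigma_0^+$. Every parabolic subgroup in the gallery is opposite to its image under $\theta$, and has its own vector $p_\chi$. By \S\ref{sec:ps}(1), each factor takes one of these vectors to a multiple $c_\alpha(\eta)$ of the next.

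Two consecutive members generate a parabolic subgroup $P_\alpha$ with $\theta$-stable Levi factor $L_\alpha$. The set $HP_\alpha$ is open, and it is the product of $H\times_{H\cap L_\alpha}L_\alpha$ and the unipotent radical of $P_\alpha$. On this set the two vectors, and the operator between them, are pulled back from $L_\alpha$. So $c_\alpha$ is, up to the choice of Haar measure, the function $c$ of the derived group of $L_\alpha$, for which $r=1$.

Multiplying over $\alpha$, we obtain the asserted formula up to a constant independent of $\eta$. The case $\nu=0$ of Step 2 shows that this constant is $1$.
\end{proof}

\section{The support of relative Bessel distributions}\label{sec:supp}

For $x=Hg\in X$, let $\theta_x$, $\fh_x$, $\fq_x$ be the conjugates of $\theta$, $\fh$, $\fq$ by $\Ad(g^{-1})$.

\begin{lem}\label{lem:geom}
If $\ssf$ is orthogonal to $\fu\cap\theta_x\fu$, then the orbit $xP$ is open.
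\end{lem}

\begin{proof}
We need two consequences of $\mathfrak{sl}_2$-theory. First, $\fg=[\fg,y]+\fp$ for all $y\in\ssf+\fp$. Second, $\bar\fp$ is the only conjugate of $\bar\fp$ whose nilradical contains $\ssf$. Indeed, the centralizer of $\ssf$ lies in $\bar P$ and has dimension $\dim L$, so every conjugate of $\ssf$ in $\bar\fu$ lies in the dense $\bar P$-orbit.

Consider the pairs $(g,y)\in G\times(\ssf+\fp)$ with $\Ad(g)y\in\fq$. By \eqref{eq:slice}, write $y=\Ad(u_y)y_0$ with $u_y\in U$ and $y_0\in\ssf+\fg^{\se}$. We claim that $\theta_{Hgu_y}$ preserves $\fg'$.

This is a closed condition on $(g,y)$. By the first fact, the map $(g,y)\mapsto\Ad(g)y$ from $G\times(\ssf+\fp)$ to $\fg$ is open. So we may assume that $\Ad(g)y=a\in\fs$ has centralizer $L$. Then $y$ lies in the solvable radical of $\bar\fp_1=\Ad(g^{-1})\bar\fp$.

View $\sh$ as a cocharacter, and let $z\to0$. Then $z^2\Ad(\sh(z))y\to\ssf$. Hence the limit of $\Ad(\sh(z))\bar\fp_1$ in $G/\bar P$ contains $\ssf$ in its radical, and so in its nilradical. By the second fact this limit is $\bar\fp$. The big cell is an $\sh$-stable neighborhood of $\bar\fp$, so $g^{-1}\in U\bar P$. Thus $y\in\Ad(U)(a+\bar\fu)$. As $y\in\ssf+\fp$, we get $y\in\Ad(U)(a+\ssf)$.

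By \eqref{eq:slice} for $G$ and for $G'$, the element $y_0$ is $N'$-conjugate to $a+\ssf$. Hence it is $G'$-conjugate to $a$. Since $\Ad(gu_y)y_0=a$, we conclude that $gu_y\in LG'\subset HG'$. This proves the claim.

Now let $x=Hg$ be as in the lemma. Since $\ssf\perp\fu\cap\fh_x$, we have $\ssf\in\fp+\fq_x$. So there is $y\in\fq_x\cap(\ssf+\fp)$. The hypothesis is invariant under $U$, so after replacing $x$ by $xu_y$ we may assume that $\theta_x\fg'=\fg'$.

Write $\theta_x\fb'=\Ad(nw)\fb'$ with $n\in N'$ and $w\in W$. If $w\ne w_0$, then $\fn'\cap\theta_x\fn'$ contains some $\Ad(n)e_\alpha$, which is not orthogonal to $\ssf$. So $w=w_0$. Then $\theta_x$ preserves $\fb'\cap\theta_x\fb'=\Ad(n)\fs$ and exchanges its positive and negative roots. It therefore sends $\Ad(n)\sh$ to its negative. Consequently $\fp+\theta_x\fp=\fg$, which gives $\fp+\fh_x=\fg$.
\end{proof}

\begin{prop}\label{prop:supp}
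Let $I$ be a generalized function on $X$ that is $(U,\psi_U)$-equivariant and an eigenfunction of $\Omega$. If $I$ vanishes on the open $P$-orbit, then $I=0$.
\end{prop}

\begin{proof}
Suppose $I\neq0$, and let $O$ be a $P$-orbit of largest dimension that meets the support. Near a point of $O$ in the support, $I$ is supported on $O$ and has some exact transversal order $k$. Its transversal symbol $\varsigma$ is a nonzero generalized section of the $k$-th symmetric power of the complexified normal bundle, twisted by a density bundle. Take $x$ in the support of $\varsigma$.

Let $\fg$ now act by holomorphic right derivatives. By \eqref{eq:casimir} and equivariance, $\ssf I\in\cU(\mathfrak l)I$. As $\mathfrak l$ is tangent to $O$, this has transversal order at most $k$. So the product of $\varsigma$ with the normal component of $\ssf$ is zero in the symmetric algebra. Hence $\ssf$ is tangent to $O$ at $x$. This means that $\ssf\in\fp+\fh_x$, that is, $\ssf\perp\fu\cap\fq_x$.

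We have $\fu\cap\theta_x\fu=(\fu\cap\fh_x)\oplus(\fu\cap\fq_x)$, and $O$ is not open. So Lemma \ref{lem:geom} provides $Y\in\fu\cap\fh_x$ with $\langle Y,\ssf\rangle\ne0$. Since $U$ is normal in $P$, the spaces $\fu\cap\fh_{x'}$ form a vector bundle over $O$. Extend $Y$ to a local section $Y(x')$.

This section acts on $\varsigma$ by an operator of order zero. The operator is nilpotent, because the stabilizers in $U$ act unipotently on the fibres. By equivariance, it also acts on $\varsigma$ as multiplication by $2\pi i\langle Y(x'),\ssf\rangle$, which is nonzero near $x$. So $\varsigma$ vanishes near $x$, a contradiction.
\end{proof}

The corresponding statement on $G'$ is Shalika's \cite[Proposition 2.10]{Sha}: a generalized function that is $(N',\psi')$-equivariant on both sides, is an eigenfunction of the Casimir operator, and vanishes on the big cell, is zero.

\section{Bessel identities over $\BC$}

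\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\eta$ as in Lemma \ref{lem:limit}, with $c'(\eta)\ne0$. Then $\Phi'_\eta\ne0$. By Proposition \ref{prop:toda} and Theorem \ref{thm:unique}, $\Phi_\chi$ is a multiple of $\Phi'_\eta$. By Lemma \ref{lem:limit}, the multiple is $c(\eta)/c'(\eta)$.

Since $a_\alpha=0$ for $\alpha\in\Sigma_0$, Lemma \ref{lem:cprime} and Proposition \ref{prop:c} show that $c(\eta)/c'(\eta)=\kappa(\eta)$. The identity $\Phi_\chi=\kappa(\eta)\Phi'_\eta$ now extends to all $\eta$ by meromorphic continuation. It holds pointwise because both sides are real analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The vectors $v_\varphi$ form a nonzero invariant subspace of $\pi$, which is dense. So $I\ne0$. By Proposition \ref{prop:supp} we get $\Phi\ne0$, and by Proposition \ref{prop:toda} $\Phi$ lies in some $\cT(\lambda,\lambda',\omega)$. This space depends only on $W\lambda$, $W\lambda'$ and $\omega$. By Theorem \ref{thm:unique} we may assume that $(\lambda,\lambda')$ is the parameter of a character $\eta$ extending $\omega$.

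The roots $\alpha\in\Sigma_0$ with $\lambda(\alpha^\vee)\in\BZ$ form a root system, and $\lambda'$ defines the same system. Its Weyl group moves $\lambda$ and $\lambda'$ by elements of the root lattice, which does not change $\eta|_{Z'}$. We may therefore arrange that $\lambda$ is dominant and $\lambda'$ is antidominant for this system. Then $\sigma=V'_\eta$ is irreducible by \S\ref{sec:ps}(4).

As above $J_\eta\ne0$, so $\Phi'_\eta\ne0$ by Shalika's result. Theorem \ref{thm:unique} now gives $\Phi=c\,\Phi'_\eta$ with $c\ne0$.

Suppose that two irreducible principal series have proportional Bessel functions. Then they have the same Casimir eigenvalues, so their Bessel distributions are proportional by Shalika's result. By irreducibility, $v_\varphi=0$ exactly when the Bessel distribution kills all right translates of $\varphi$. So the map $\varphi\mapsto v_\varphi$ has the same kernel for both representations, and they are isomorphic.
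\end{proof}

Finally, we return to the setting of \cite{CQ}.

\begin{cor}\label{cor:CQ}
The identity \eqref{eq:CQ} holds for every infinite-dimensional irreducible admissible representation $\pi$ of $\PGL_2(\BC)$. If $\pi$ is induced from $(\eta,\eta^{-1})$, then $\sigma=V'_\eta$.
\end{cor}

\begin{proof}
Let $G=\SL_2$, let $\theta$ be conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $S$ be the diagonal torus. Write $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $t(y)=\mathrm{diag}(y,1)$, and put $\tau=\eta\|\cdot\|^{1/2}$. Let $(b,d)$ denote the second column of $g$. Then
\[
p_\chi(g)=\tau(d^2-b^2)^{-1},\qquad\psi_U(n(x))=\psi(2x).
\]
The right side of \eqref{eq:measure} is $4\pi$, so $du=2\,dx$. For $s=\mathrm{diag}(a,a^{-1})$ and $z=-a^2$, Theorem \ref{thm:A} reads
\begin{equation}\label{eq:rank1}
\bG(\tfrac12,\eta)\,i_\chi(s)=|z|\,j_\eta\begin{pmatrix}0&-z^{-1}\\z&0\end{pmatrix}.
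\end{equation}

In \cite{CQ}, Whittaker functionals are normalized so that the invariant pairing is the integral over $\BC^\times$ in the Kirillov model. By Plancherel's formula on $\BC$ and continuation, this agrees with our normalization by Jacquet integrals for $\psi(x)\,dx$. Their function $L(\pi,1/2)\,i_\pi$ is obtained by integrating the Bessel distribution of $\pi$ over the left translates by $t(y)$. In the non-unitary case we define it by continuation.

On $\PGL_2$ the Whittaker vector is $\ell(g)=\psi(b/d)\,\tau(\det g/d^2)$. So $L(\pi,1/2)\,i_\pi$ is attached to the vector
\[
\int\ell(t(y)g)\,d^\times y=\bG(\tfrac12,\eta)\,\tau(\det g/bd).
\]
Put $g_0=\left(\begin{smallmatrix}-1&1\\1&1\end{smallmatrix}\right)$. For $g\in\SL_2$, the value of this vector at $g_0\,g\,t(\frac12)$ is $\eta(-1)\bG(\frac12,\eta)p_\chi(g)$. The substitution $x\mapsto2x$ in the Jacquet integral gives
\[
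L(\pi,1/2)\,i_\pi\big(g_0\,s\,t(\tfrac12)\big)=2\eta(-1)\,\bG(\tfrac12,\eta)\,i_\chi(s).
\]
Up to a diagonal matrix on the left, $g_0\,s\,t(\frac12)$ equals $\left(\begin{smallmatrix}z/4&1\\1&0\end{smallmatrix}\right)n(-2/z)$. Since $\epsilon(\pi,1/2)=\eta(-1)$, formula \eqref{eq:rank1} becomes \eqref{eq:CQ}.

By \S\ref{sec:ps}(4), the irreducibility of $\pi$ implies both that $V'_\eta$ is irreducible and that $L(\pi,1/2)$ is finite.
\end{proof}

\end{document}
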